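\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,euscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\Fl}{\EuScript{F}}
\newcommand{\cR}{\EuScript{R}}
\newcommand{\cK}{\EuScript{K}}
\newcommand{\cS}{\EuScript{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bi}{{\bf i}}
\newcommand{\om}{\omega}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
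\DeclareMathOperator{\spa}{span}

\begin{document}

\title{Degenerate flag varieties beyond type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The type $A$ degenerate flag varieties are closures of $\bG_a^M$-orbits in products of Grassmannians,
and the same construction makes sense for any acyclic quiver. We describe these closures explicitly for all
acyclic quivers. We compute their Euler characteristics, which generalize the normalized median Genocchi
numbers, and construct desingularizations with cell decompositions and combinatorial Poincar\'e polynomials.
The closures themselves all have cell decompositions if and only if the quiver is Dynkin.
We also describe the PBW degenerate orthogonal Grassmannians, and show that in large rank the orthogonal
degenerate flag varieties have odd cohomology.
\end{abstract}

\maketitle

\section*{Introduction}
Let $v_1,\dots,v_n$ be a basis of $\bC^n$ and let $pr_d$ be the coordinate projection killing $v_d$.
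The degenerate flag variety $\Fl^a_n$ of \cite{Fe1} is the closure of an orbit of a vector group $\bG_a^M$ in
$\prod_d Gr(d,n)$. Feigin \cite{Fe2} proved that it consists of all collections $(V_d)$ with
$pr_{d+1}V_d\subset V_{d+1}$, and likewise for partial flags. From this he obtained a cell decomposition and
the Poincar\'e polynomial of $\Fl^a_n$, and identified the number of cells with the normalized median Genocchi
number $h_n$. We study how far these results extend.

Let $Q$ be a finite quiver without oriented cycles, $P$ a projective and $I$ an injective representation of $Q$.
The vector group $\Hom_Q(P,I)\simeq\bG_a^M$ acts on $P\oplus I$, and the orbit of the subspace $P$ consists of
the graphs of homomorphisms. We denote its closure by
\[
\Fl^a(P,I)\subset\prod_{v}Gr(\dim P_v,P_v\oplus I_v),
\]
where $v$ runs over the vertices. Cerulli Irelli, Feigin and Reineke \cite{CFR1} observed that equioriented
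quivers of type $A$ give the varieties of \cite{Fe2}. They extended Feigin's theorem to Dynkin quivers:
there $\Fl^a(P,I)$ is the variety of all subrepresentations of $P\oplus I$ with the dimension vector of $P$,
and it has a cell decomposition. See \cite{CEFR}, \cite{CFR2} for later work on such quiver Grassmannians.
For other quivers the incidence conditions define a larger set, and to our knowledge the closure has not been
described. Our first theorem removes the Dynkin hypothesis.

We call two representations $K$ and $C$ \emph{opposite} if there are chains of subrepresentations
\begin{equation}\label{opp}
0=K^0\subset\dots\subset K^r=K,\qquad C=C^0\supset\dots\supset C^r=0
\end{equation}
with $K^j/K^{j-1}\simeq C^{j-1}/C^j$ for all $j$. This relation is symmetric.

\begin{thm}\label{main}
Let $Q$ be any acyclic quiver. A collection $U=(U_v)$ with $\dim U_v=\dim P_v$ belongs to $\Fl^a(P,I)$ if and
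only if $U$ is a subrepresentation of $P\oplus I$ and the representations
$K_U=U\cap I$ and $C_U=(P\oplus I)/(U+I)$ are opposite.
\end{thm}

For Dynkin quivers the last condition always holds, so we recover the descriptions of \cite{Fe2} and \cite{CFR1}.
For affine quivers it fails exactly when $K_U$ and $C_U$ are both regular and have different regular composition
factors (Theorem \ref{affine}). For every $Q$, the components of the complement of the open orbit are labeled by
Schur roots (Corollary \ref{Schur}).

We next describe the combinatorics. For each indecomposable summand of $P$, generated at a vertex $v$, add to $Q$
a new source with an arrow to $v$. For each indecomposable summand of $I$, with socle at $v$, add a new sink with
an arrow from $v$. A \emph{route} is a path from a new source to a new sink. A \emph{head} is a path from a new
source to a vertex of $Q$, and a \emph{tail} is a path from a vertex of $Q$ to a new sink. A route can be cut into
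a head and a tail at any of its inner vertices.

Consider the following game. A \emph{position} is a set of heads and tails, called used. Initially nothing is
used. A cut of a route is \emph{free} if neither of its two parts is used, and a route is \emph{available} if it
has a free cut. In one move we choose an available route and declare both parts of all its free cuts used.
A \emph{play} is a sequence of moves $D=(\gamma_1,\dots,\gamma_r)$, $r\ge0$.

Give the arrows positive integer lengths so that the lengths $|\gamma|$ of the routes are pairwise distinct.
Distinct powers of $2$ will do, because $Q$ is acyclic. Let $\mathsf A_j$ be the set of routes available after
$j$ moves of $D$. Put $|\gamma_{r+1}|=0$ and
\[
l(D)=\sum_{j=1}^r\#\{\beta\in\mathsf A_{j-1}\setminus\mathsf A_j:\ |\beta|<|\gamma_j|\}
+\#\{1\le j\le r:\ |\gamma_{j+1}|<|\gamma_j|\}.
\]

\begin{thm}\label{game}
For any acyclic quiver, the Euler characteristic of $\Fl^a(P,I)$ is the number of positions that can be reached
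in the game. The variety $\Fl^a(P,I)$ has a $\bG_a^M$-equivariant desingularization $\cR(P,I)$ with a cell
decomposition, and the Poincar\'e polynomial of $\cR(P,I)$ is $\sum_D t^{2l(D)}$, the sum over all plays.
\end{thm}

In general one cannot avoid passing to a desingularization. Here and below a Dynkin quiver may be disconnected,
and cohomology has rational coefficients.

\begin{thm}\label{iff}
The following properties of an acyclic quiver $Q$ are equivalent:
\begin{enumerate}
\item $Q$ is Dynkin;
\item for all $P$ and $I$, every subrepresentation of $P\oplus I$ with the dimension vector of $P$ lies in
$\Fl^a(P,I)$;
\item all varieties $\Fl^a(P,I)$ have cell decompositions;
\item all varieties $\Fl^a(P,I)$ have no odd cohomology.
\end{enumerate}
\end{thm}

The other natural way to leave type $A$ is to change the Lie algebra. The symplectic case was settled in
\cite{FFL}. In the orthogonal case the incidence conditions define reducible varieties, which differ from the PBW
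degenerations \cite{BF}, and the Schubert varieties of \cite{EFFS} come from partial abelianizations.
The problem of describing the degenerate Grassmannians $\Fl^a_{\om_k}$ outside type $A$ was raised in \cite{Fe1}.
Theorem \ref{OG} gives such a description for $\so_N$ and all non-spinor fundamental weights.
Let $\Fl^a(\so_N)$ be the closure of the $\bG_a^M$-orbit of the highest weight lines in the product of all
$\Fl^a_{\om_k}$. This is the orthogonal counterpart of $\Fl^a_n$.

\begin{thm}\label{orth}
For $\so_N$, the variety $\Fl^a_{\om_k}$ has nonzero odd cohomology if $k\ge4$ and $N\ge 2k+6$.
So does $\Fl^a(\so_N)$ if $N\ge25$. In particular, these varieties have no cell decompositions.
\end{thm}

We do not claim that these bounds are sharp, and we do not describe all points of $\Fl^a(\so_N)$.

The plan is as follows.\\
Section \ref{sec1} constructs the desingularization.\\
Section \ref{sec2} contains the explicit description of $\Fl^a(P,I)$.\\
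Section \ref{sec3} treats cell decompositions and proves Theorems \ref{game} and \ref{iff}.\\
Section \ref{sec4} deals with the orthogonal algebras.

\section{Complete homomorphisms}\label{sec1}
\subsection{Definitions}
We work over $\bC$ and refer to \cite{CB} for standard facts on quivers. The Euler form is denoted by
$\langle\ ,\ \rangle$, and $\bp$, $\bi$ are the dimension vectors of $P$, $I$. Thus $M=\langle\bp,\bi\rangle$.

\begin{example}\label{typeA}
For $Q=(1\to\dots\to n-1)$ consider the representation with spaces $\bC^n$ and maps $pr_2,\dots,pr_{n-1}$.
It equals $P\oplus I$ with $P_d=\spa(v_1,\dots,v_d)$ and $I_d=\spa(v_{d+1},\dots,v_n)$,
and $\Fl^a(P,I)=\Fl^a_n$, see \cite{CFR1}.
\end{example}

\begin{dfn}
A \emph{complete homomorphism} from $P$ to $I$ is a sequence $\Psi=(\psi_1,\dots,\psi_r;\psi_{r+1})$, $r\ge0$,
of homomorphisms $\psi_j:P^{j-1}\to I/K^{j-1}$, where
\[
P^0=P,\quad K^0=0,\quad P^j=\ker\psi_j,\quad K^j/K^{j-1}=\im\psi_j\qquad (1\le j\le r).
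\]
The maps $\psi_1,\dots,\psi_r$ are nonzero and are taken up to scalars. The map $\psi_{r+1}$ is arbitrary. We set
\[
U(\Psi)=\{(x,y)\in P^r\oplus I:\ \psi_{r+1}(x)=y+K^r\}.
\]
\end{dfn}

Put $H_j=\Hom_Q(P^j,I/K^j)$. The path algebra $\bC Q$ is hereditary, so all $P^j$ are projective and all $I/K^j$
are injective. Consequently
\begin{equation}\label{onto}
\text{the natural maps } H_{j-1}\to H_j \text{ are surjective.}
\end{equation}
We denote their kernels by $N_j$.

\subsection{The case of one vertex}
For vector spaces $A$, $B$ we speak of complete linear maps. They form a variant of the classical space of
complete collineations \cite{Va}, \cite{Kau}, whose construction we recall. Start with
$\bP(\bC\oplus\Hom(A,B))$. For $s=1,2,\dots$ in turn, blow up the strict transform of the locus of maps of rank at
most $s$ in the hyperplane at infinity. Call the result $\cK(A,B)$. It contains $\Hom(A,B)$, and both the
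translations and $GL(A)\times GL(B)$ act on it.

\begin{lem}\label{chart}
The variety $\cK(A,B)$ is smooth, and its fiber over a point $[\psi_1]$ at infinity is
$\cK(\ker\psi_1,\coker\psi_1)$. Thus its points are the complete linear maps. Given such a point $\Psi$, choose
splittings $A=\bigoplus_{j=1}^{r+1}A_j$, $B=\bigoplus_{j=1}^{r+1}B_j$ with $P^j=A_{>j}$ and $K^j=B_{\le j}$.
Then $\Psi$ has a neighborhood with coordinates $g,h,\chi_1,\dots,\chi_{r+1},z_1,\dots,z_r$, in which a point with
$z_1\cdots z_r\ne0$ is the linear map
\begin{equation}\label{gauss}
\phi=h\diag(d_1\chi_1,\dots,d_{r+1}\chi_{r+1})\,g,\qquad d_j=(z_j\cdots z_r)^{-1},\quad d_{r+1}=1.
\end{equation}
Here $g$ is block upper unitriangular, $h$ is block lower unitriangular, and $\chi_j:A_j\to B_j$.
For $j\le r$ the map $\chi_j$ is invertible and has one fixed matrix entry equal to $1$.
A point with $z_1=\dots=z_r=0$ is the complete map with flags $g^{-1}A_{>j}$, $hB_{\le j}$ and with maps induced by
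$h\chi_jg$.
\end{lem}
\begin{proof}
Near $[\psi_1]$, Gaussian elimination gives coordinates $z,S,g,h,\chi_1$ on the projective space such that
$\phi=z^{-1}h\diag(\chi_1,S)g$. The first center meeting this chart is $\{z=0,\ S=0\}$, and the later ones are
$\{z=0,\ \mathrm{rk}\,S\le s\}$. The first blow-up replaces the $(z,S)$-space by the tautological line bundle over
$\bP(\bC\oplus\Hom(\ker\psi_1,\coker\psi_1))$. The strict transforms of the later centers are the preimages of the
centers in this projective space. The lemma follows by induction, with $z_1$ the fiber coordinate.
\end{proof}

The graph of \eqref{gauss} is the image of the map
\[
\bigl(g^{-1}\diag(d_j^{-1}),\ h\diag(\chi_j)\bigr):A\to A\oplus B.
\]
This map is regular and injective on the whole chart, and at $\Psi$ its image is $U(\Psi)$.
Hence $\Psi\mapsto U(\Psi)$ is a morphism from $\cK(A,B)$ to $Gr(\dim A,A\oplus B)$.

\subsection{The desingularization}
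Regard $P$ and $I$ as vector spaces, and let $\cR(P,I)$ be the closure of $\Hom_Q(P,I)$ in $\cK(P,I)$.
The map $\Psi\mapsto U(\Psi)$ is an equivariant projective birational morphism from $\cR(P,I)$ onto $\Fl^a(P,I)$.
(For $\Fl^a_n$ a different desingularization is constructed in \cite{FF}.)

\begin{thm}\label{smooth}
The variety $\cR(P,I)$ is smooth, and its points are exactly the complete homomorphisms from $P$ to $I$.
\end{thm}
\begin{proof}
Let $\Psi\in\cR(P,I)$ and use the chart of Lemma \ref{chart}. An element $x\in\bC Q$ acts by operators $x_P$ and
$x_I$. Put $x'=gx_Pg^{-1}$ and $x''=h^{-1}x_Ih$. In blocks, the identity $\phi x_P=x_I\phi$ reads
$d_i\chi_ix'_{ij}=d_jx''_{ij}\chi_j$. Thus the following equations hold on $\cR(P,I)$ for $i<j$:
\[
\chi_ix'_{ij}=z_i\cdots z_{j-1}\,x''_{ij}\chi_j,\qquad
x''_{ji}\chi_i=z_i\cdots z_{j-1}\,\chi_jx'_{ji}.
\]
In addition $\chi_jx'_{jj}=x''_{jj}\chi_j$ for all $j$. Modulo $z_1,\dots,z_r$ these equations say that both
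flags consist of subrepresentations and that the induced maps are homomorphisms. In particular, $\Psi$ is a
complete homomorphism.

Let $\cT$ be the tangent space to $\cR(P,I)$ at $\Psi$, and let $\cT_0\subset\cT$ be given by
$dz_1=\dots=dz_r=0$. By the same equations, the vectors of $\cT_0$ are first order deformations of $\Psi$ as a
complete homomorphism. Let $\cT_j\subset\cT_0$ consist of those which do not change $[\psi_1],\dots,[\psi_j]$.
For $j\le r$, a vector of $\cT_{j-1}$ deforms $\psi_j$ to a homomorphism $\psi_j+\varepsilon\xi$ of constant rank.
Then $\xi\in H_{j-1}$ maps $\ker\psi_j$ to $\im\psi_j$, that is, $\xi\in N_j$. We obtain embeddings
\begin{equation}\label{tangent}
\cT/\cT_0\hookrightarrow\bC^r,\qquad \cT_{j-1}/\cT_j\hookrightarrow T_{[\psi_j]}\bP(N_j),\qquad
\cT_r\hookrightarrow H_r.
\end{equation}
By \eqref{onto} the dimensions of the targets add up to $M=\dim\cR(P,I)$. Hence $\cR(P,I)$ is smooth at $\Psi$, and
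all maps in \eqref{tangent} are isomorphisms.

It remains to show that every complete homomorphism $\Psi$ lies in $\cR(P,I)$. We use induction on $r$, the case
$r=0$ being trivial. If $r=1$, lift $\psi_2$ to $\tilde\psi_2\in H_0$ by \eqref{onto}. The Schur complement of the
first block in $t^{-1}\psi_1+\tilde\psi_2$ is $\psi_2+O(t)$, so this homomorphism tends to $\Psi$ as $t\to0$.
For $r>1$, the case $r=1$ shows that $\cR(P,I)$ contains the subset $H_1$ of the fiber $\cK(P^1,I/K^1)$ over
$[\psi_1]$. It therefore contains the closure $\cR(P^1,I/K^1)$ of $H_1$, and the induction hypothesis applies.
\end{proof}

\section{Explicit description}\label{sec2}
\subsection{Opposite representations}
\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{smooth}, $\Fl^a(P,I)$ is the set of all $U(\Psi)$ with $\Psi$ a complete homomorphism.
Each $U=U(\Psi)$ is a subrepresentation. The chains $K^j$ and $P^j/P^r$ show that $K_U=K^r$ and $C_U=P/P^r$ are
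opposite.

Conversely, let $U$ be a subrepresentation, and let $P'$ be its projection to $P$, so that $C_U=P/P'$.
Then $U/K_U$ is the graph of a homomorphism $P'\to I/K_U$. Suppose that $K_U$ and $C_U$ have chains \eqref{opp}.
We may assume that all subquotients are nonzero. Let $P^j\subset P$ be the preimage of $C^j$. The isomorphisms
$P^{j-1}/P^j\simeq K^j/K^{j-1}$ define $\psi_1,\dots,\psi_r$, and the homomorphism above is $\psi_{r+1}$.
Then $U=U(\Psi)$.
\end{proof}

We will use two consequences of the definition. First,
\begin{equation}\label{step}
\text{if } \coker\psi \text{ and } \ker\psi \text{ are opposite for some } \psi:C\to K,
\text{ then so are } K \text{ and } C.
\end{equation}
For the second, let $\theta$ be a linear form on dimension vectors. A representation is $\theta$-semistable if
$\theta$ vanishes on it and is nonpositive on its subrepresentations. These representations form an abelian
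category, whose simple objects are called stable. Stability is an open condition \cite{Ki}.

\begin{lem}\label{JH}
Opposite $\theta$-semistable representations have the same stable composition factors.
\end{lem}
\begin{proof}
In \eqref{opp} we have $0\ge\theta(K^j)=\theta(C/C^j)\ge0$. So both chains consist of semistable
representations, and they have the same subquotients.
\end{proof}

\begin{cor}[\cite{Fe2}, \cite{CFR1}]\label{Dynkin}
If $Q$ is Dynkin, then $\Fl^a(P,I)$ consists of all subrepresentations of $P\oplus I$ of dimension $\bp$.
\end{cor}
\begin{proof}
The representations $K_U$ and $C_U$ have the same dimension vector. For any $K$, $C$ of dimension $f\ne0$ we have
$\dim\Hom_Q(C,K)\ge\langle f,f\rangle>0$. By \eqref{step} and induction, $K$ and $C$ are opposite.
\end{proof}

Let $\Rep_f$ be the vector space of representations of dimension $f$, with the base change action of
$G_f=\prod_v GL_{f_v}$. Let $\Gamma_f\subset\Rep_f\times\Rep_f$ be the closure of the set of pairs of isomorphic
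representations.

\begin{prop}\label{graph}
Two representations $K,C\in\Rep_f$ are opposite if and only if $(K,C)\in\Gamma_f$.
\end{prop}
\begin{proof}
Take $P$ and $I$ with $f_v$ indecomposable summands for each vertex $v$. There are a canonical surjection
$P\to C$ and a canonical embedding $K\to I$, which depend algebraically on $C$ and $K$. By Theorem \ref{main}, the
set of opposite pairs is the preimage of $\Fl^a(P,I)$ under the morphism $(K,C)\mapsto\ker(P\to C)\oplus K$.
So it is closed, and therefore it contains $\Gamma_f$.

Conversely, split the chains \eqref{opp} as chains of vector spaces and identify their subquotients. Then
$K=x+x_+$ and $C=x+x_-$, where $x$ is block diagonal, $x_+$ is strictly block upper triangular and $x_-$ is
strictly block lower triangular. Let $\tau$ act by $t^j$ on the $j$-th block. The representations
\[
x+x_++\tau x_-\tau^{-1},\qquad x+\tau^{-1}x_+\tau+x_-
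\]
are conjugate by $\tau$, and they tend to $K$ and $C$ as $t\to0$.
\end{proof}

Let $e(f)$ be the minimum of $\dim\End_Q(X)$ over $X\in\Rep_f$. Recall that $f$ is a Schur root if $e(f)=1$.
Call $f$ \emph{admissible} if $P$ has a quotient and $I$ has a subrepresentation of dimension $f$.

\begin{cor}\label{Schur}
For admissible $f$, the set of $U\in\Fl^a(P,I)$ with $K_U$ of dimension $f$ is irreducible of codimension $e(f)$.
The irreducible components of the complement of the open orbit are in bijection with the admissible Schur roots.
\end{cor}
\begin{proof}
The variety $\Gamma_f$ is irreducible of dimension $\dim\Rep_f+\dim G_f-e(f)$. The pairs of homomorphisms $P\to C$,
$K\to I$ form a vector bundle of rank $\langle\bp,f\rangle+\langle f,\bi\rangle$ over it. Consider the open set
where the first map is surjective and the second is injective. It is nonempty, since being a quotient of $P$ and
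being a subrepresentation of $I$ are nonempty open conditions on $\Rep_f$. The group $G_f\times G_f$ acts freely on
it, and the orbits are the pairs $(P'\subset P,\ K\subset I)$ with $K$ and $P/P'$ opposite of dimension $f$.
Our set is the vector bundle over these pairs with fiber $\Hom_Q(P',I/K)$, of rank $\langle\bp-f,\bi-f\rangle$.
Since $\dim G_f-\dim\Rep_f=\langle f,f\rangle$, its dimension is $M-e(f)$.
Finally, the open orbit is the set with $f=0$. It is affine, so its complement has pure codimension one.
\end{proof}

\subsection{Affine quivers}
Let $Q$ be an acyclic orientation of an extended Dynkin diagram, with minimal imaginary root $\delta$.
The regular representations are the semistable ones for the defect $\theta=\langle\delta,\cdot\rangle$.
The defect is negative on nonzero preprojective representations and positive on nonzero preinjective ones.

\begin{thm}\label{affine}
Two representations $K$, $C$ of the same dimension $f$ are opposite if and only if at least one of them is not
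regular, or both are regular with the same regular composition factors.
\end{thm}
\begin{proof}
Suppose that both are regular. The condition is necessary by Lemma \ref{JH}. For the converse, recall that an
indecomposable regular representation is uniserial in the regular category and is determined by its regular top
and length. Let $f\ne0$ and let $X$ be an indecomposable summand of $K$ or $C$ of maximal regular length.
By symmetry we assume that it is a summand of $C$. The top of $X$ is a composition factor of an indecomposable
summand of $K$. This summand has a regular subrepresentation with the same top as $X$, which is a quotient of $X$
by maximality. We get a nonzero map $C\to K$. Its kernel and cokernel are regular with the same composition
factors, so \eqref{step} and induction apply.

Now suppose that $C$ is not regular. By Proposition \ref{graph} it suffices to show that $C$ lies in the orbit
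closure of a general $K\in\Rep_f$. This is clear if $\Rep_f$ has a dense orbit. Otherwise the canonical
decomposition \cite{Kac} gives $K=R_1\oplus\dots\oplus R_m\oplus E$. Here the $R_i$ are pairwise non-isomorphic
homogeneous simple regular representations, and $E$ is a fixed rigid regular representation.
Thus $\theta(f)=0$, and so $C$ has a nonzero preinjective summand $J$.

By a theorem of Bongartz \cite{Bon}, for an affine quiver $C$ lies in the orbit closure of $K$ as soon as
$\dim\Hom_Q(X,K)\le\dim\Hom_Q(X,C)$ for all indecomposable $X$. If $X$ lies in the tube of some $R_i$, the left
side is $1$ and the right side is at least $\theta(J)\ge1$. For any other $X$, the dimension of $\Hom_Q(X,R_i)$ is
$-\theta(X)$ if $X$ is preprojective and $0$ otherwise. Hence the left side is the generic value of
$\dim\Hom_Q(X,\cdot)$ on $\Rep_f$, which is its minimal value.
\end{proof}

\begin{example}
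For the Kronecker quiver let $P$ and $I$ be indecomposable of dimensions $(1,2)$ and $(2,1)$.
The subrepresentations $U$ with $K_U$ of dimension $(1,1)$ form a surface $\bP^1\times\bP^1$.
Only its diagonal belongs to $\Fl^a(P,I)\simeq\bP^2$.
\end{example}

\section{Cell decomposition}\label{sec3}
\subsection{Combinatorics}
We use the path bases of $P$ and $I$, as in the theory of framed quiver moduli \cite{ER}.
The heads form a basis of $P$, and an arrow acts by extending a head. The tails form a basis of $I$.
An arrow deletes itself from the tails which begin with it and kills the other tails.
A route $\gamma$ defines a homomorphism $\phi_\gamma:P\to I$. It sends the head of each cut of $\gamma$ to the tail
of that cut, and all other heads to zero. The $\phi_\gamma$ form a basis of $\Hom_Q(P,I)$.

Let $\bC^*$ act on a tail with weight equal to its length, and on a head with weight minus its length.
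Then $\phi_\gamma$ has weight $|\gamma|$. So $\bC^*$ preserves $\Hom_Q(P,I)$, and acts on $\cR(P,I)$ and on
$\Fl^a(P,I)$.

\begin{prop}\label{fixed}
The fixed points of $\cR(P,I)$ are in bijection with the plays. The fixed points of $\Fl^a(P,I)$ are in bijection
with the reachable positions.
\end{prop}
\begin{proof}
Let $\Psi$ be fixed. Suppose that, after some moves $\gamma_1,\dots,\gamma_{j-1}$, the space $P^{j-1}$ is spanned by
the unused heads and $K^{j-1}$ by the used tails. This holds for $j=1$. The image of $\phi_\gamma$ in $H_{j-1}$
sends the head of each free cut of $\gamma$ to its tail, and kills the other unused heads. It is nonzero exactly
when $\gamma\in\mathsf A_{j-1}$. By \eqref{onto} these images span $H_{j-1}$, and their weights are distinct and
positive. So for $j\le r$ the map $\psi_j$ is proportional to the image of $\phi_{\gamma_j}$ for a unique
$\gamma_j\in\mathsf A_{j-1}$, and $P^j$, $K^j$ correspond to the position after the move $\gamma_j$.
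For $j=r+1$ we get $\psi_{r+1}=0$. Conversely, every play gives a fixed point in this way.

The subspace $U(\Psi)=P^r\oplus K^r$ records exactly the final position. The fiber of $\cR(P,I)$ over a fixed point
of $\Fl^a(P,I)$ is projective and nonempty, so it contains a fixed point.
\end{proof}

\subsection{The Poincar\'e polynomials}
For a torus $S$ acting on a projective variety $X$, the localization theorem \cite{Bor} gives
\begin{equation}\label{loc}
\chi(X^S)=\chi(X),\qquad \dim H^*(X^S)\le\dim H^*(X).
\end{equation}
In particular, if $X^S$ has nonzero odd cohomology, then so does $X$.

\begin{proof}[Proof of Theorem \ref{game}]
The first claim follows from \eqref{loc} and Proposition \ref{fixed}. The variety $\cR(P,I)$ is smooth and
projective, with finitely many fixed points. By the Bia{\l}ynicki-Birula theorem \cite{BB} it has a cell
decomposition with one cell for each fixed point, and the dimension of this cell is the number of negative tangent
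weights.

We read off the weights at a play $D$ from the isomorphisms \eqref{tangent}. The space $T_{[\psi_j]}\bP(N_j)$ has
weights $|\beta|-|\gamma_j|$, where $\beta\in\mathsf A_{j-1}\setminus\mathsf A_j$ and $\beta\ne\gamma_j$.
The weights of $H_r$ are positive. Choose the splittings in Lemma \ref{chart} to be spanned by heads and tails.
Then $\bC^*$ scales $d_j$ with weight $|\gamma_j|$, so the direction of $z_j=d_{j+1}/d_j$ has weight
$|\gamma_{j+1}|-|\gamma_j|$. The number of negative weights is therefore $l(D)$.
\end{proof}

\begin{example}
In Example \ref{typeA} the routes correspond to the intervals $[i,j]\subset[1,n-1]$, and by \cite{Fe2} there are
$h_n$ reachable positions. Let $n=3$, $a=[1,1]$, $b=[2,2]$, $c=[1,2]$ and $|a|<|b|<|c|$. The plays are
\[
\emptyset,\quad (a),\quad (b),\quad (a,b),\quad (b,a),\quad (a,c),\quad (b,c),\quad (c),
\]
with $l(D)=0,1,1,1,2,2,2,3$. Only $(a,b)$ and $(b,a)$ lead to the same position, which agrees with $h_3=7$.
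\end{example}

The intersection cohomology of a projective variety is a direct summand of the cohomology of any projective
desingularization. This gives the following.

\begin{cor}
For any acyclic quiver, $\Fl^a(P,I)$ has no odd intersection cohomology.
\end{cor}

\subsection{Odd cohomology}
\begin{proof}[Proof of Theorem \ref{iff}]
Property (1) implies (2) by Corollary \ref{Dynkin}, and it implies (3) by \cite{CFR1}. Clearly (3) implies (4).
We show that (2) and (4) fail when $Q$ is not Dynkin.

Such a $Q$ contains an affine subquiver, not necessarily full. Extend its root $\delta$, its defect $\theta$ and
its homogeneous simple regular representations by zero. We get infinitely many non-isomorphic $\theta$-stable
representations of $Q$ of dimension $\delta$. Choose a projective $P'$ and an injective $I'$ such that every
representation of dimension $\delta$ is a quotient of $P'$ and embeds in $I'$. Two non-isomorphic stable
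representations are not opposite, by Lemma \ref{JH}. So (2) fails for $(P',I')$.

Now let $P=(P')^{\oplus m}$, $I=(I')^{\oplus m}$ and $X=\Fl^a(P,I)$. Let $S=(\bC^*)^{2m}$ scale the summands.
An $S$-fixed subrepresentation is given by quotients $C_1,\dots,C_m$ of $P'$ and subrepresentations
$K_1,\dots,K_m$ of $I'$. Consider the subset $Y\subset X^S$ on which all $C_i$ and $K_i$ are stable of dimension
$\delta$ and $\Hom_Q(C_i,C_j)=0$ for $i\ne j$. It is open in $X^S$. By Theorem \ref{main} and Lemma \ref{JH}, $Y$ is
the disjoint union, over all permutations $w$ of $1,\dots,m$, of the nonempty sets
\[
Y_w=\{K_i\simeq C_{w(i)} \text{ for all } i\}.
\]
Each $Y_w$ is closed in $Y$, because it is defined by the conditions $\Hom_Q(K_i,C_{w(i)})\ne0$.
Hence $X^S$ has at least $m!$ irreducible components. Their fundamental classes are linearly independent, so
$\dim H^*(X)\ge m!$ by \eqref{loc}.

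On the other hand, a position is a subset of a basis of $P\oplus I$. By Theorem \ref{game} we have
$\chi(X)\le 2^{m\dim(P'\oplus I')}$. For large $m$ this is less than $m!$, and then $X$ has nonzero odd cohomology.
\end{proof}

\section{The orthogonal case}\label{sec4}
\subsection{Degenerate Grassmannians}
Let $V_\lambda$ be an irreducible module over a simple Lie algebra, with highest weight vector $v_\lambda$.
Its PBW filtration is $F_s=\mathrm U(\mathfrak n^-)_{\le s}v_\lambda$. The associated graded space $V^a_\lambda$
carries an action of the vector group $\mathfrak n^-\simeq\bG_a^M$, and $\Fl^a_\lambda\subset\bP(V^a_\lambda)$ is the
closure of the orbit of $[v_\lambda]$, see \cite{Fe1}.

Let $V=\bC^N$ have the basis $e_{\pm1},\dots,e_{\pm n}$, together with $e_0$ if $N$ is odd, and the symmetric form
$(e_i,e_j)=\delta_{i,-j}$. Fix $k$ with $N\ge2k+3$, so that $V_{\om_k}=\Lambda^kV$. Put
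\[
L=\spa(e_1,\dots,e_k),\qquad H=\spa(e_{\pm1},\dots,e_{\pm k}),\qquad E=H^\perp.
\]
The maximal isotropic subspaces of $H$ form two families, $\cS^+\ni L$ and $\cS^-$. Their Pl\"ucker vectors span
irreducible $SO(H)$-modules $\Lambda^\pm$, and
\begin{equation}\label{dec}
\Lambda^kV=\Lambda^+\oplus\Lambda^-\oplus\bigoplus_{b\ge1}\Lambda^{k-b}H\otimes\Lambda^bE.
\end{equation}

Let $u=(u_1,\dots,u_k)$ be a basis of a member of $\cS^+$, and choose $u_j^*\in H$ with $(u_i,u_j^*)=\delta_{ij}$.
For a symmetric $k\times k$ matrix $\kappa$, let $\vartheta(u,\kappa)$ be the $\Lambda^-$-component of
\[
\sum_{i,j}\kappa_{ij}\,u_1\wedge\dots\wedge u_{i-1}\wedge u_j^*\wedge u_{i+1}\wedge\dots\wedge u_k.
\]
It does not depend on the choice of the $u_j^*$. If $\kappa_{11}$ is the only nonzero entry, then
$\vartheta(u,\kappa)$ is a Pl\"ucker vector of the member of $\cS^-$ containing $u_2,\dots,u_k$.
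For $\ell_1,\dots,\ell_k\in E$ with Gram matrix $G_{ij}=(\ell_i,\ell_j)$ we put
\[
z(u,\ell)=(u_1+\ell_1)\wedge\dots\wedge(u_k+\ell_k)+\vartheta(u,G).
\]
The line $[z(u,\ell)]$ depends only on the span of the $u_i$ and on the linear map $u_i\mapsto\ell_i$.

\begin{lem}\label{orbit}
One can identify $V^a_{\om_k}$ with $\Lambda^kV$, preserving weights, so that $x\in\mathfrak n^-$ takes
$v_{\om_k}$ to $z(u,\ell)$. Here $u_i=e_i+\sum_{j\le k}y_{ij}e_{-j}$, where
$xe_i\equiv\ell_i+\sum_{j\le k}y_{ij}e_{-j}$ modulo $L$.
\end{lem}
\begin{proof}
The root vectors of the Levi subalgebra kill $v_{\om_k}$, so we may take $x$ in the nilpotent radical.
A functional annihilates $F_{s-1}$ exactly when its value on $\exp(x)v_{\om_k}\in V_{\om_k}$ vanishes to order at
least $s$ at $x=0$. The part of degree $s$ of this polynomial is the corresponding coordinate on the orbit in
$V^a_{\om_k}$. So it suffices to show that the coordinates of $z(u,\ell)$ are, up to nonzero constants, the lowest
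degree parts of the coordinates of
\[
\exp(x)v_{\om_k}=\bigwedge_{i=1}^k\Bigl(u_i+\ell_i-\frac12\sum_jG_{ij}e_{-j}\Bigr),
\]
and that they are linearly independent.

Use a weight basis compatible with \eqref{dec}. Each coordinate is homogeneous when $\deg\ell=1$ and $\deg y=2$.
Its part of lowest total degree is therefore its part of lowest degree in $\ell$. On the summands of \eqref{dec}
the first terms in $\ell$ which can be nonzero have degrees $0$, $2$ and $b$, respectively. They are the components
of $z(u,\ell)$, apart from a factor $-1/2$ on $\Lambda^-$.

It remains to check that these vectors $z(u,\ell)$ span $\Lambda^kV$. By density we may allow all $u$ and $\ell$.
Then the span is $SO(H)$-stable. The summands of \eqref{dec} are the isotypic components for $SO(H)$, so the span
is the sum of its projections to them. Each nonzero summand is irreducible for $SO(H)\times GL(E)$, and the
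projection to it is nonzero and stable under this group.
\end{proof}

\begin{thm}\label{OG}
The variety $\Fl^a_{\om_k}$ consists of $\cS^-\subset\bP(\Lambda^-)$ and of the points
\[
[\,\ell_1\wedge\dots\wedge\ell_r\wedge(u_{r+1}+\ell_{r+1})\wedge\dots\wedge(u_k+\ell_k)+\vartheta(u,\kappa)\,].
\]
Here $u$ is a basis of a member of $\cS^+$, all $\ell_i$ lie in $E$, the vectors $\ell_1,\dots,\ell_r$ are linearly
independent, and one of the following holds:
\begin{itemize}
\item $r=0$ and $\kappa=G$;
\item $r=1$, $G_{11}=0$, $\kappa_{1j}=G_{1j}$ and $\kappa_{ij}=0$ for $i,j>1$;
\item $r=2$, $\kappa_{ij}=0$ unless $i,j\le2$, and $\kappa_{11}\kappa_{22}-\kappa_{12}^2=G_{11}G_{22}-G_{12}^2$;
\item $r\ge3$ and $\kappa_{ij}=0$ unless $i=j=1$.
\end{itemize}
\end{thm}
\begin{proof}
Every point is the limit at $t=0$ of a family $[z]$ defined over $\bC((t))$. Since $\cS^+$ is projective, the
family is given by a $\bC[[t]]$-point of $\cS^+$ and a linear map from it to $E((t))$. By the theory of elementary
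divisors, in a suitable basis $u_i(t)$ this map is $u_i\mapsto t^{-a_i}\ell_i$. Here $\ell_i\in E[[t]]$, we have
$a_1\ge\dots\ge a_r>0=a_{r+1}=\dots=a_k$, and $\ell_1(0),\dots,\ell_r(0)$ are independent.
After multiplication by $t^a$, $a=\sum a_i$, our family becomes
\begin{equation}\label{arc}
\bigwedge_i(t^{a_i}u_i+\ell_i)+\vartheta(u,\kappa),\qquad \kappa_{ij}=t^{a-a_i-a_j}G_{ij}.
\end{equation}
Only $\kappa_{11}$ can have a pole. If it has one, the limit lies in $\cS^-$. Otherwise we put $t=0$ and obtain the
listed conditions.

Conversely, for $r=0$ there is nothing to prove. For $r=1$ take $a_1=1$ in \eqref{arc}. If $G_{11}\ne0$, we get all
points of $\cS^-$. If $G_{11}=0$, replace $\ell_1$ by $\ell_1+t\ell'$ with $2(\ell_1,\ell')=\kappa_{11}$.

For $r=2$ take $a_1=a_2=1$. Then the nonzero block of $\kappa$ in the limit is the Gram matrix of $\ell_1,\ell_2$.
Changing this pair by $SL_2$ preserves $\ell_1\wedge\ell_2$, and $SL_2$ is transitive on the symmetric matrices
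with a given nonzero determinant. So we get all solutions in which the two determinants are nonzero.
These are dense among all solutions.

For $r\ge3$ take $a_1=r-1$ and $a_2=\dots=a_r=1$, so that $\kappa_{11}=G_{11}$. Replacing $(\ell_1,\ell_2)$ by
$(c\ell_1,c^{-1}\ell_2)$, we get all points with $G_{11}\kappa_{11}\ne0$. These are again dense.
\end{proof}

\subsection{A quadrilateral}
Let $T$ be the maximal torus. Combining the PBW grading with a one-parameter subgroup of $T$, we get a group
$\bC^*$ which acts on all $\Fl^a_\lambda$ and which, in Lemma \ref{orbit}, scales $\ell$ and fixes $y$.
Let $d$ be its basic character. It acts on the summands of \eqref{dec} with weights $0$, $2d$ and $bd$.
Thus, away from $\Lambda^-$, the action of $T\times\bC^*$ is induced from its action on $V$ in which $\bC^*$ scales
$E$ and fixes $H$. We write $\wt W$ for the weight of the Pl\"ucker vector of a coordinate subspace $W$.
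By the coordinates of a weight we mean the $n$ standard coordinates of its restriction to $T$.

Fix $r\ge4$ and coordinate subspaces as follows:
\begin{itemize}
\item $U_1,U_2\in\cS^-$ with $\dim U_1\cap U_2=k-4$, and $U'\subset U_1\cap U_2$ of dimension $k-r$;
\item $E_1,E_2\subset E$ of dimension $r$, whose weights differ in at least three coordinates.
\end{itemize}
Put $W_i=U'\oplus E_i$. By the last case of Theorem \ref{OG}, the four lines joining $W_i$ to $U_j$ lie in
$\Fl^a_{\om_k}$. Their union $\square$ has $H_1(\square)=\mathbb Q$. Let $S\subset T\times\bC^*$ be the identity
component of the common kernel of
\[
\eta=\wt U_1-\wt U_2,\qquad \mu=\wt W_1-\wt W_2,\qquad \zeta=\wt W_1-\wt U_1.
\]
This torus fixes $\square$ pointwise.

\begin{lem}\label{loop}
The map $H_1(\square)\to H_1\bigl((\Fl^a_{\om_k})^S\bigr)$ is injective.
\end{lem}
\begin{proof}
Of the three characters only $\zeta$ involves $d$, with coefficient $r-2$. Call the four coordinates in the support
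of $\eta$ special. In any linear combination of $\eta,\mu,\zeta,\wt U_1$ the special coordinates have equal
absolute values.

We first show that $S$ has distinct weights on $V$. The difference of two distinct weights of $H$, or of $E$, does
not involve $d$ and has one or two nonzero coordinates. So it is not a combination of $\eta$ and $\mu$.
The difference of a weight of $E$ and a weight of $H$ involves $d$ with coefficient $1$. Among its first $k$
coordinates one equals $\pm1$ and the others vanish. This is impossible for $\zeta/(r-2)+\alpha\eta+\beta\mu$,
whose non-special coordinates among the first $k$ have absolute value less than $1$.

Let $Z$ be the intersection of $\Fl^a_{\om_k}$ with the projectivized $S$-weight space containing $\square$.
It is open and closed in the fixed locus. Let $[\om+\vartheta]\in Z$, with $\om$ and $\vartheta$ the two summands in
Theorem \ref{OG}. If $\om\ne0$, it represents an $S$-stable subspace $W$, which must be a coordinate subspace.
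Put $\rho=\dim W\cap E$. Then
\[
\wt W=\wt U_1+\frac{\rho-2}{r-2}\,\zeta+\alpha\eta+\beta\mu
\]
for some $\alpha,\beta$. Since $W\cap H$ is isotropic, exactly $\rho$ of the first $k$ coordinates of $\wt W$
vanish. If $\rho\le2$, none of the non-special ones can vanish on the right side, and the special ones vanish only
all together. So either $\rho=0$ or $\rho\ge3$.

If $\rho=0$, then $W\subset H$ and $\vartheta=0$. If $\rho\ge3$ or $\om=0$, then $\vartheta$ is zero or represents
an $S$-stable, hence coordinate, member of $\cS^-$. Thus $Z$ lies in a finite union of lines.
Since $\dim Z=1$, the variety $Z$ is glued from $\square$ and the remaining components along a finite set.
By the Mayer--Vietoris sequence, $H_1(\square)\to H_1(Z)$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orth}]
Let $k\ge4$ and $N\ge2k+6$. Write $e'_{\pm i}=e_{\pm(k+i)}$ and take $r=4$,
\[
E_1=\spa(e'_1,e'_2,e'_{-2},e'_{-3}),\qquad E_2=\spa(e'_{-1},e'_3,e'_{-2},e'_{-3}).
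\]
The first claim follows from Lemma \ref{loop} and \eqref{loc}.

Now let $N\ge25$. Take $k=r=5$ and
\begin{align*}
W_1&=\spa(e_{-9},e_{-10},e_{-11},e_{-12},e_{-7}), & U_1&=\spa(e_1,\dots,e_4,e_{-5}),\\
W_2&=\spa(e_{-9},e_{-10},e_{-11},e_{6},e_{-8}), & U_2&=\spa(e_{-1},\dots,e_{-5}).
\end{align*}
We will find a $(T\times\bC^*)$-fixed point $p\in\prod_{m\ne5}\Fl^a_{\om_m}$ with
$\square\times\{p\}\subset\Fl^a(\so_N)$. Projecting to the fifth factor and using Lemma \ref{loop}, we then get
$H_1(\Fl^a(\so_N)^S)\ne0$, and \eqref{loc} finishes the proof.

For $1\le b<c\le n$ let $f_{b,c}$ be the root vector sending $e_b\mapsto e_c$, $e_{-c}\mapsto-e_{-b}$, and let
$g_{b,c}$ send $e_b\mapsto e_{-c}$, $e_c\mapsto-e_{-b}$. For $i,j\in\{1,2\}$ and $\nu\ne0$ put $A=9+4j-i$, so that
$11\le A\le16$, and set
\begin{align*}
x(s)={}&s^2(g_{1,9}+g_{2,10}+g_{3,11}+g_{4,12})+(j-1)s(g_{1,2}+g_{3,4})\\
&+s^4f_{4,5}+(i-1)s^3f_{4,6}+s^{10}(f_{5,6}+\nu g_{5,6})+s^Ag_{5,6+i}+s^{17}(g_{6,7}+g_{6,8}).
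\end{align*}
We compute the limit, as $s\to\infty$, of the corresponding point of the orbit in each factor $\Fl^a_{\om_m}$.

Let $m=5$. The wedge product in $z(u,\ell)$ has order $A+7+i=16+4j$ in $s$, and its leading coefficient represents
$W_i$. The only entries of the Gram matrix which can be nonzero are $G_{55}=2\nu s^{20}$ and
$G_{45}=G_{54}=(i-1)\nu s^{13}$. The first contributes
$2\nu s^{20}u_1\wedge\dots\wedge u_4\wedge e_{-5}$ to $\vartheta$. This term also has order $16+4j$, and its leading
coefficient represents $U_j$. The other entries contribute terms of order at most $17$. So, as $\nu$ varies, the
limit runs over a dense subset of the line joining $W_i$ to $U_j$.

For any other non-spinor weight $\om_m$ the Gram matrix vanishes, and the point is the Pl\"ucker vector of the span
of the $u_b+\ell_b$. For $m\le4$ its limit is spanned by the first $m$ of the vectors
$e_{-9},e_{-10},e_{-11},e_5$. For $m\ge6$ the three vectors $f_{b,c}$ do not contribute. The limit is then spanned
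by the first $m$ of the vectors
\[
e_{-9},\dots,e_{-12},\ e_{-7},\ e_{-8},\ e_{-6},\ e_{-5},\ e_{-1},\dots,e_{-4},\ e_{13},\ e_{14},\dots
\]
Indeed, the leading coefficients of $u_b+\ell_b$ for $b=5,6,7$ are $e_{-6-i}$, $e_{-7}+e_{-8}$ and $-e_{-6}$.
The difference of the seventh and eighth vectors has leading coefficient $\pm e_{-5}$. For all other $b$ the
leading coefficient is, up to sign, the $b$-th vector of the list.

Finally, let $\om_m$ be a spinor weight. Since $N\ge25$, our vectors $f_{b,c}$ lie in the Levi subalgebra and our
vectors $g_{b,c}$ lie in the nilpotent radical. A root changes at most two signs of a spinor weight, so a nonzero
product of $q$ vectors $g_{b,c}$ applied to $v_{\om_m}$ has PBW degree $q$. Hence the coordinates of our point are
the Pfaffians of the principal submatrices of the skew matrix of coefficients of the $g_{b,c}$. The Pfaffian on
$\{1,\dots,12\}$ equals $\pm s^{A+25}$, and all others have smaller order.

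Thus for every $m\ne5$ the limit is a fixed point which does not depend on $i$, $j$ and $\nu$.
These limits form the required point $p$.
\end{proof}

\begin{thebibliography}{CEFR}

\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups},
Ann. of Math. 98 (1973), 480--497.

\bibitem[BF]{BF} A.~Bigeni, E.~Feigin, \emph{Symmetric Dellac configurations and symplectic/orthogonal flag
varieties}, arXiv:1804.10804.

\bibitem[Bon]{Bon} K.~Bongartz, \emph{Degenerations for representations of tame quivers},
Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 647--668.

\bibitem[Bor]{Bor} A.~Borel, \emph{Seminar on transformation groups}, Ann. of Math. Studies 46, Princeton, 1960.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Lectures on representations of quivers}, Oxford, 1992.

\bibitem[CEFR]{CEFR} G.~Cerulli Irelli, F.~Esposito, H.~Franzen, M.~Reineke, \emph{Cell decompositions and
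algebraicity of cohomology for quiver Grassmannians}, arXiv:1804.07736.

\bibitem[CFR1]{CFR1} G.~Cerulli Irelli, E.~Feigin, M.~Reineke, \emph{Quiver Grassmannians and degenerate flag
varieties}, Algebra Number Theory 6 (2012), 165--194.

\bibitem[CFR2]{CFR2} G.~Cerulli Irelli, E.~Feigin, M.~Reineke, \emph{Extremality of principal quiver
Grassmannians}, arXiv:2607.20336.

\bibitem[EFFS]{EFFS} S.~V.~Enugandla, X.~Fang, G.~Fourier, C.~Steinert, \emph{Dynkin abelianisations of flag
varieties}, arXiv:2404.05277.

\bibitem[ER]{ER} J.~Engel, M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009), 817--848.

\bibitem[Fe1]{Fe1} E.~Feigin, \emph{$\bG_a^M$ degeneration of flag varieties}, Selecta Math. 18 (2012), 513--537.

\bibitem[Fe2]{Fe2} E.~Feigin, \emph{Degenerate flag varieties and the median Genocchi numbers},
Math. Res. Lett. 18 (2011), 1163--1178.

\bibitem[FF]{FF} E.~Feigin, M.~Finkelberg, \emph{Degenerate flag varieties of type A: Frobenius splitting and BW
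theorem}, Math. Z. 275 (2013), 55--77.

\bibitem[FFL]{FFL} E.~Feigin, M.~Finkelberg, P.~Littelmann, \emph{Symplectic degenerate flag varieties},
Canad. J. Math. 66 (2014), 1250--1286.

\bibitem[Kac]{Kac} V.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory II},
J. Algebra 78 (1982), 141--162.

\bibitem[Kau]{Kau} I.~Kausz, \emph{A modular compactification of the general linear group},
Doc. Math. 5 (2000), 553--594.

\bibitem[Ki]{Ki} A.~King, \emph{Moduli of representations of finite dimensional algebras},
Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[Va]{Va} I.~Vainsencher, \emph{Complete collineations and blowing up determinantal ideals},
Math. Ann. 267 (1984), 417--432.

\end{thebibliography}

\end{document}
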